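\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lfs}{\mathrm{lfs}}

\title{Parallel Delaunay Refinement: A Short Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spielman, Teng and \"Ung\"or that parallel Delaunay refinement needs $O(\log^2(L/s))$ iterations, where $L$ is the diameter of the domain and $s$ is the length of the shortest edge. The proof finds one point near which every iteration inserts a vertex, nearness being measured by the insertion radius of that vertex. A single volume comparison then counts the iterations. The same argument handles the refinement rules of Chew, Ruppert and Shewchuk, for periodic point sets in two and three dimensions and for planar straight line graphs. It also shows that the edges need not be processed in order of length. Without that ordering, $O(\log(L/s))$ iterations suffice, and this is tight.
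\end{abstract}

\section{Introduction}

Delaunay refinement improves a mesh by inserting the circumcenters of badly shaped simplices, and splits a boundary segment when such a center comes too close to it. Chew \cite{Chew} used the method to produce quasi-uniform meshes. Ruppert \cite{Ruppert} showed that it can produce graded meshes of optimal size up to a constant, and Shewchuk \cite{Shewchuk98} carried it to three dimensions.

Spielman, Teng and \"Ung\"or \cite{STU} studied a parallel version, in which an iteration has two steps.
\begin{enumerate}
\item Choose a maximal set of candidates, no two of which conflict.
\item Insert them together and update the Delaunay triangulation.
\end{enumerate}
They bounded the number of iterations by $O(\log(L/s))$ for Chew's rule. Their main theorem is a bound of $O(\log^2(L/s))$ for Ruppert's and Shewchuk's rules, when bad simplices are treated class by class according to the length of their shortest edge. They conjectured that $O(\log(L/s))$ is attainable for these rules too.

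We prove the following for the inputs of \cite{STU}: periodic point sets in 2D and 3D, and planar straight line graphs without acute angles. The maximal sets may be chosen arbitrarily.
\begin{itemize}
\item The class-by-class algorithm takes $O(\log^2(L/s))$ iterations (Theorems \ref{thm:classes} and \ref{thm:ruppertPSLG}).
\item Without the classes, all three rules take $O(\log(L/s))$ iterations (Theorems \ref{thm:chew}, \ref{thm:ruppert}, \ref{thm:chewPSLG} and \ref{thm:ruppertPSLG}). This is the conjectured bound for these inputs.
\item Each parallel execution can be reproduced by the sequential algorithm (Theorems \ref{thm:seq} and \ref{thm:seqPSLG}).
\end{itemize}
As in \cite{STU}, the bounds count iterations. We do not change how an iteration is carried out; for instance, Luby's algorithm \cite{Luby} can supply the independent sets.

The idea is to charge the whole execution to one point $z$. Only $O(\log(L/s))$ inserted vertices can lie within a constant number of their own insertion radii from $z$, so it suffices to find a $z$ that receives such a vertex in every iteration. For Chew's rule, the last bad circumcenter will do. For Ruppert's rule, we trace the last offending edge back through its ancestors and take $z$ to be a vertex of the oldest one.

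\subsection{Motivation and Related Work}

The analysis in \cite{STU} measures progress by circumradii. For Chew's rule, the largest circumradius is shown to shrink by a factor $3/4$ every 98 iterations. For Ruppert's rule, a second lemma gives such a contraction around each edge of the current class every 81 iterations, and further lemmas control the classes. Our proof needs no contraction lemma, and it is the same in both dimensions.

The same authors later obtained $O(\log(L/s))$ iterations for a different algorithm, which inserts off-centers in place of circumcenters \cite{STUoff}; see also the announcement \cite{STUspaa}. We have not consulted the full texts of these two papers or the journal version of \cite{STU}, and we claim no priority for the logarithmic bound itself. Hudson, Miller and Phillips \cite{HMP07} and Acar {\em et al.}\ \cite{ACHT} give fast parallel meshing algorithms that organize the insertions in other ways.

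Several of our ingredients are borrowed. The algorithms, the order used to sequentialize them, and the idea of packing the centers chosen in successive iterations come from \cite{STU}. Counting insertions around a fixed point, one scale at a time, is the device that bounds the cost of point location in sparse Voronoi refinement \cite{HMP06} and in greedy permutations \cite{CSS}. Chains of parents, and the basic facts about encroachment, are due to Ruppert \cite{Ruppert} and Shewchuk \cite{Shewchuk02}. Our loose pairs are a variant of those of Har-Peled and \"Ung\"or \cite{HU}. What we add is that one chain of parents accounts for every iteration, so that the count is needed at only one point. The iteration bounds below rely on no result of these papers.

\section{Preliminaries}

\subsection{Input Domain}

A {\em periodic point set} (PPS) is a set $P+\ZZ^d$, where $P\subset[0,1)^d$ is finite and nonempty and $d\in\{2,3\}$. Here the domain is $\Omega=\RR^d$, and each point is inserted together with its translates. We let $L=\sqrt d$ be the diameter of the period cell. (The diameter of $P$ cannot serve as $L$; see Section \ref{sec:discussion}.)

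A {\em planar straight line graph} (PSLG) describes a compact polygonal domain $\Omega\subset\RR^2$ of diameter $L$. The graph lies in $\Omega$ and covers its boundary. Its vertices and segments are the {\em features}. A segment is {\em incident} to its endpoints and to the segments that share one of them. As in \cite{Ruppert,STU}, incident segments meet at angles of at least $\pi/2$. The {\em local feature size} $\lfs(x)$ is the radius of the smallest closed disk about $x$ that meets two non-incident features. It is 1-Lipschitz. The pieces into which segments are split are called {\em subsegments}.

The {\em initial} vertices are those present when refinement starts, after preprocessing in the case of a PSLG. We let $s$ be the least distance between two of them. We will see that $s$ is also the length of the shortest edge in the final Delaunay triangulation.

\subsection{Delaunay Triangulation}

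We write $r(x)$ for the distance from $x$ to the nearest current vertex. This function is 1-Lipschitz. A {\em circumcenter} is a vertex $c$ of the Voronoi diagram that lies in $\Omega$. Its {\em sphere}, of center $c$ and radius $r(c)$, circumscribes a Delaunay simplex. For an inserted vertex $v$, we always evaluate $r(v)$ at the start of the iteration that inserts $v$. We do not assume general position.

\section{Sequential Delaunay Refinement}\label{sec:seq}

Fix a constant $\beta$, with $\beta>1$ for a PPS and $\beta\ge\sqrt2$ for a PSLG. Our hidden constants depend only on $\beta$.

\begin{definition}[Loose pair]
A pair $e=\{p,q\}$ of vertices, of length $|e|=|p-q|$, is {\em loose at} a circumcenter $c$ if $p$ and $q$ lie on the sphere of $c$ and $r(c)>\beta|e|$. The pair is {\em loose} if it is loose at some circumcenter.
\end{definition}

Under {\em Ruppert's rule}, which in 3D is Shewchuk's, a circumcenter is {\em bad} if some pair is loose at it. This is the usual test that a simplex has radius-edge ratio above $\beta$, because the closest pair on a Delaunay sphere is an edge of every Delaunay triangulation. We also allow a {\em cutoff} $h\in(0,\infty]$, in which case a loose pair must in addition satisfy $|e|<h$. The usual rule has $h=\infty$.

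Under {\em Chew's rule}, $c$ is bad if $r(c)$ exceeds $\beta$ times the shortest current edge.

A point {\em encroaches} a subsegment if it lies in the closed disk having that subsegment as a diameter, and is not one of its endpoints. The sequential algorithm, in the form used in \cite{STU}, repeats any one of the following steps while one applies: insert a bad circumcenter that encroaches no subsegment, or insert the midpoint of a subsegment that has been encroached by a vertex or by a bad circumcenter.

\section{Parallel Delaunay Refinement}

The whole argument is visible for periodic point sets, so we treat them first, in both dimensions at once. We then add the boundary.

\subsection{Input Domain: Periodic Point Sets}

\subsubsection{A generic parallel algorithm (PPS)}

\begin{definition}[Independence \cite{STU}]
Circumcenters $c\ne c'$ {\em conflict} if $|c-c'|<\min(r(c),r(c'))$. A set is {\em independent} if no two of its members conflict.
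\end{definition}

\begin{algo}[Parallel refinement]\label{alg:pps}
While there is a bad circumcenter, insert a maximal independent set of bad circumcenters.
\end{algo}

All radii are at most $L/2<1$. Hence no circumcenter conflicts with its own translates, and we may and do choose the sets to be periodic.

Say that a vertex $u$ {\em precedes} an inserted vertex $v\ne u$ if $u$ was present before the iteration that inserted $v$, or was inserted in that iteration with $r(u)\ge r(v)$. Of two vertices that are not both initial, at least one precedes the other.

\begin{lemma}[Spacing]\label{lem:spacing}
If $u$ precedes $v$, then $|u-v|\ge r(v)$. Every inserted vertex has $r(v)>s$, and the least distance between vertices remains $s$.
\end{lemma}
\begin{proof}
The first claim is the definition of $r(v)$ if $u$ was already present, and is independence otherwise. While the least distance is $s$, every bad circumcenter has radius above $\beta s$. The other claims follow by induction.
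\end{proof}

\begin{theorem}\label{thm:seq}
The insertions of Algorithm \ref{alg:pps} can be made by the sequential algorithm.
\end{theorem}
\begin{proof}
Insert the points of each iteration in order of nonincreasing radius. By Lemma \ref{lem:spacing}, the sphere of $v$ still has no vertex inside it when the turn of $v$ comes. So $v$ is still a bad circumcenter.
\end{proof}

The next lemma is the only counting argument in the paper.

\begin{lemma}[Counting]\label{lem:count}
Let $z$ be a point and let $K\ge1$. Suppose that in each of $T$ iterations some bad circumcenter $c$ satisfies $|z-c|\le Kr(c)$. Then $T\le(8K+5)^d\log_2(L/s)$.
\end{lemma}
\begin{proof}
By maximality, each of these iterations inserts a point $v$ that equals $c$ or conflicts with it. Thus $|c-v|\le r(v)$ and $r(c)\le r(v)+|c-v|\le2r(v)$, which gives
\[
|z-v|\le(2K+1)\,r(v).
\]
The radii of these $T$ points lie in $(s,L/2]$, which is covered by at most $\log_2(L/s)$ ranges of the form $(\rho,2\rho]$. The points belonging to one range are more than $\rho$ apart, by Lemma \ref{lem:spacing}, and lie within $(4K+2)\rho$ of $z$. The balls of radius $\rho/2$ about them are therefore disjoint and lie in a ball of radius $(8K+5)\rho/2$. By volume, there are at most $(8K+5)^d$ of them.
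\end{proof}

\subsubsection{Parallelizing Chew's Refinement (PPS)}

\begin{theorem}\label{thm:chew}
With Chew's rule, Algorithm \ref{alg:pps} takes at most $13^d\log_2(L/s)$ iterations.
\end{theorem}
\begin{proof}
Let $z$ be a bad circumcenter in iteration $T$. In any iteration $t\le T$, all vertices are farther than $\beta s$ from $z$. Take a Delaunay simplex of iteration $t$ that contains $z$, with circumcenter $c$, and write $z=\sum\lambda_ip_i$ as a convex combination of its vertices. Then
\[
r(c)^2=\sum\lambda_i|p_i-c|^2=\sum\lambda_i|p_i-z|^2+|z-c|^2>(\beta s)^2+|z-c|^2 .
\]
So $c$ is bad and $|z-c|\le r(c)$. Apply Lemma \ref{lem:count} with $K=1$.
\end{proof}

In 2D this bound is $169\log_2(L/s)$, which is below the bound $98\log_{4/3}(L/s)$ of \cite{STU}.

\subsubsection{Parallelizing Ruppert's and Shewchuk's Refinement (PPS)}

We first observe that inserting other vertices never makes a pair loose.

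\begin{lemma}[Persistence]\label{lem:persist}
If a pair is loose in some iteration, then it was loose in every earlier iteration at whose start both of its vertices were present.
\end{lemma}
\begin{proof}
Let $\{p,q\}$ be loose at $c$. In the earlier vertex set, $p$ and $q$ are also nearest vertices of $c$, so $c$ lies in the common face of their Voronoi cells. This face is a bounded convex polytope, and the convex function $|x-p|$ attains its maximum over the face at a vertex $c'$. Then $c'$ is a circumcenter of the earlier set, its sphere passes through $p$ and $q$, and its radius is at least $|c-p|>\beta|p-q|$.
\end{proof}

\begin{theorem}\label{thm:ruppert}
With Ruppert's or Shewchuk's rule and any cutoff, Algorithm \ref{alg:pps} takes $O(\log(L/s))$ iterations.
\end{theorem}
\begin{proof}
Let $e=\{p,q\}$ be a pair of vertices that are not both initial, named so that $p$ precedes $q$. When $q$ was inserted, some pair was loose at $q$. Call one such pair the {\em parent} of $e$. The parent was present before $e$.

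Take a pair that is loose in iteration $T$, and pass to parents until a pair of initial vertices is reached. List the resulting chain as $e_0,e_1,\dots,e_k$, oldest first. For $j\ge1$, let $q_j$ be the vertex of $e_j$ that was used to define its parent, and let $t_j$ be the iteration that inserted $q_j$. Put $t_0=0$ and $t_{k+1}=T$, and let $z=q_0$ be either vertex of $e_0$.

{\em The chain covers every iteration.} The pair $e_j$ is present after iteration $t_j$ and is loose in iteration $t_{j+1}$. By Lemma \ref{lem:persist}, it is loose in all iterations $t$ with $t_j<t\le t_{j+1}$. These intervals cover $1,\dots,T$.

{\em The chain stays near $z$.} The pair $e_{j-1}$ is loose at $q_j$ and contains $q_{j-1}$. Together with Lemma \ref{lem:spacing}, this gives
\begin{equation}\label{eq:chain}
\beta|e_{j-1}|<r(q_j)\le|e_j|,\qquad |q_{j-1}-q_j|=r(q_j).
\end{equation}
Summing a geometric series, we get $|z-q_j|\le|e_1|+\dots+|e_j|\le K|e_j|$, where $K=\beta/(\beta-1)$. So whenever $e_j$ is loose at a circumcenter $c$,
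\[
|z-c|\le K|e_j|+r(c)\le(K/\beta+1)\,r(c)=Kr(c).
\]
Lemma \ref{lem:count} therefore applies to all $T$ iterations.
\end{proof}

The algorithm analyzed in \cite{STU} is the following. Put $h_i=2^{i/2}s$.

\begin{algo}[Refinement by classes]\label{alg:classes}
For $i=1,\dots,\lceil\log_{\sqrt2}(L/s)\rceil$, run parallel refinement using only the bad simplices whose shortest edge has length in $[h_{i-1},h_i)$.
\end{algo}

\begin{theorem}\label{thm:classes}
Algorithm \ref{alg:classes} takes $O(\log^2(L/s))$ iterations and leaves no bad simplex.
\end{theorem}
\begin{proof}
Suppose that no pair shorter than $h_{i-1}$ is loose when phase $i$ starts. This is true for $i=1$. Each vertex inserted in the phase has radius above $h_{i-1}$. So no new pair shorter than $h_{i-1}$ appears (Lemma \ref{lem:spacing}), and no old one becomes loose (Lemma \ref{lem:persist}). The phase is thus a run of Algorithm \ref{alg:pps} with cutoff $h_i$, started from the current vertices. By Theorem \ref{thm:ruppert} it ends after $O(\log(L/s))$ iterations, and then no pair shorter than $h_i$ is loose. The last phase has $h_i\ge L$, so it leaves no loose pair.
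\end{proof}

The order used in Theorem \ref{thm:seq} sequentializes this algorithm as well.

\subsection{Input Domain: PSLG}

We now check that the same three lemmas hold in the presence of segments. The one new point is that lengths grow more slowly along a chain that contains midpoints.

\subsubsection{Parallel Preprocessing}

As in \cite{STU}, we begin by subdividing the segments. A subdivided PSLG is {\em strongly conforming} if the closed diametral disk of each subsegment meets the graph only in that subsegment. Further halving preserves this property. It implies that the local feature size of the subdivided graph at the midpoint of a subsegment is half its length, so the domain is also strongly feature conforming in the sense of \cite{STU}.

Any strongly conforming subdivision will do for us, except under Ruppert's rule with $\beta$ exactly $\sqrt2$. That case needs some room to spare, as Section \ref{sec:discussion} shows, so we fix the preprocessing as follows. Consider a subsegment of an input segment $S$, with midpoint $m$ and length $2\rho$. Call it {\em protected} if every other input feature within distance $10\rho$ of $m$ is incident to $S$. The halves of a protected subsegment are protected.

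\begin{algo}[Preprocessing]\label{alg:pre}
While some subsegment is unprotected, halve all unprotected subsegments.
\end{algo}

\begin{lemma}\label{lem:pre}
Algorithm \ref{alg:pre} takes at most $\log_2(L/s)$ iterations. Its output is strongly conforming, and any two vertices $p\ne q$ of the output satisfy $\lfs(p)\le11|p-q|$.
\end{lemma}
\begin{proof}
An unprotected subsegment has $10\rho\ge\lfs(m)$, and $\lfs$ is bounded away from zero, so the algorithm stops. Iteration $j$ creates subsegments of length at most $L/2^j$, so $s\le L/2^j$.

By the angle condition, the diametral disk of a subsegment of $S$ can meet a segment incident to $S$ only at an endpoint of the subsegment. If the subsegment is protected, the disk misses all features not incident to $S$. So the output is strongly conforming.

If $p$ and $q$ lie on non-incident features, then $\lfs(p)\le|p-q|$. Otherwise they lie on equal or incident segments, and the one created last is the midpoint $m$ of an unprotected subsegment of length $2\rho$. The other is not inside the diametral disk of that subsegment. Hence $|p-q|\ge\rho\ge\lfs(m)/10$, and the Lipschitz property finishes the proof.
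\end{proof}

In particular $s\ge\frac1{11}\min\lfs$, so our bounds also hold with the smallest local feature size in place of $s$.

\subsubsection{A generic parallel algorithm (PSLG)}

The following is the algorithm of \cite{STU}, with both of its independent sets taken to be maximal.

\begin{algo}[Parallel refinement with segments]\label{alg:pslg}
Start from a strongly conforming domain. While there is a bad circumcenter:
\begin{enumerate}
\item Choose a maximal independent set $J$ of bad circumcenters.
\item Let $C$ consist of the members of $J$ that encroach no subsegment. Let $D$ consist of the midpoints of the subsegments encroached by members of $J$.
\item Insert a maximal independent subset of $C\cup D$. Here $c\in C$ and $m\in D$ conflict if $|c-m|<r(c)<\sqrt2\,r(m)$, and there are no other conflicts.
\end{enumerate}
\end{algo}

No vertex ever encroaches a subsegment. Indeed, inserted circumcenters encroach nothing, midpoints lie on the strongly conforming graph, and the disk of a half lies in the disk of the whole. So every subsegment is a Delaunay edge, and its midpoint $m$ has $r(m)$ equal to half its length. We need three standard consequences \cite{Ruppert,Shewchuk02}.

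\begin{lemma}\label{lem:encroach}
Let $\sigma$ be a subsegment with midpoint $m$.
\begin{enumerate}
\item[(a)] If $c$ encroaches $\sigma$, then $|c-m|\le r(m)$ and $r(c)\le\sqrt2\,r(m)$.
\item[(b)] Every nearest vertex of a point of $\sigma$ is an endpoint of $\sigma$.
\item[(c)] A Delaunay triangle lies in $\Omega$ if and only if the center of its circumcircle does.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The squared distances from $c$ to the endpoints of $\sigma$ sum to $2|c-m|^2+2r(m)^2\le4r(m)^2$.

(b) The disk about that point through the nearer endpoint lies in the diametral disk of $\sigma$.

(c) Let $c$ be the center, and let $x$ be an interior point of the triangle that is not on the line of any subsegment. It suffices to show that the segment $xc$ meets no subsegment. If it meets $\sigma$, then $\sigma$ contains a chord of the circumdisk, since no endpoint of $\sigma$ is inside that disk. The part of the circumdisk on the side of $x$ is at most a half-disk, so it lies in the diametral disk of $\sigma$. This part contains a vertex of the triangle that is off the line of $\sigma$. That vertex encroaches $\sigma$, a contradiction.
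\end{proof}

Within one iteration, we keep the earlier meaning of ``precedes'' among circumcenters, and we let each midpoint be preceded by all the other inserted points.

\begin{lemma}\label{lem:transfer}
Lemmas \ref{lem:spacing} and \ref{lem:persist} hold for Algorithm \ref{alg:pslg}. So does Lemma \ref{lem:count}, with the bound $T=O(K^2\log(L/s))$.
\end{lemma}
\begin{proof}
{\em Spacing.} No other point inserted together with a midpoint $m$ encroaches its subsegment, so all of them are at distance at least $r(m)$ from $m$. If $m$ was chosen because of the bad circumcenter $c$, then $r(m)\ge r(c)/\sqrt2>s$ by Lemma \ref{lem:encroach}(a). The rest is unchanged.

{\em Persistence.} Let $\{p,q\}$ be loose at $c$. In the earlier Voronoi diagram, move from $c$ along the common face of the cells of $p$ and $q$, away from the midpoint of $pq$. By Lemma \ref{lem:encroach}(b), this face can meet a subsegment only at that midpoint. So we stay in the bounded set $\Omega$, and we reach a Voronoi vertex in $\Omega$ with radius at least $|c-p|$.

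{\em Counting.} From any bad circumcenter we reach an inserted point in at most three steps. We move first to a member of $J$ by a conflict, then to a member of $C\cup D$ by an encroachment, and then to an inserted point by a conflict. Each step $x\to y$ has $|x-y|\le2r(y)$, and hence $r(x)\le3r(y)$. So $|z-x|\le Kr(x)$ implies $|z-y|\le(3K+2)r(y)$. The inserted point $v$ therefore satisfies $|z-v|\le(27K+26)r(v)$. Its radius lies in $(s,L]$, and the volume comparison applies as before.
\end{proof}

\begin{theorem}\label{thm:seqPSLG}
The insertions of Algorithm \ref{alg:pslg} can be made by the sequential algorithm on the preprocessed domain.
\end{theorem}
\begin{proof}
In each iteration, first insert the circumcenters in the order of Theorem \ref{thm:seq}. They encroach nothing, since the subsegments have not yet changed. Then insert the midpoints. Each of their subsegments was encroached by a bad circumcenter at the start of the iteration.
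\end{proof}

\subsubsection{Parallelizing Chew's Refinement (PSLG)}

\begin{theorem}\label{thm:chewPSLG}
With Chew's rule, Algorithm \ref{alg:pslg} takes $O(\log(L/s))$ iterations.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem \ref{thm:chew}. Since $z\in\Omega$, we can take the triangle containing $z$ to lie in $\Omega$. Its circumcenter is then in $\Omega$, by Lemma \ref{lem:encroach}(c).
\end{proof}

\subsubsection{Parallelizing Ruppert's Refinement (PSLG)}

\begin{theorem}\label{thm:ruppertPSLG}
Let $\beta\ge\sqrt2$, and preprocess a PSLG by Algorithm \ref{alg:pre}. With Ruppert's rule and any cutoff, Algorithm \ref{alg:pslg} takes $O(\log(L/s))$ iterations. When it is run by classes, as in Algorithm \ref{alg:classes}, it takes $O(\log^2(L/s))$ iterations and leaves no bad triangle. If $\beta>\sqrt2$, the same holds for every strongly conforming domain.
\end{theorem}
\begin{proof}
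Form the chain $e_0,\dots,e_k$ as in Theorem \ref{thm:ruppert}. If $q_j$ is a midpoint, let the parent $e_{j-1}$ be a pair that was loose at a member of $J$ encroaching the subsegment of $q_j$. The chain covers every iteration, as before. If $q_j$ is a circumcenter, then \eqref{eq:chain} holds. In both cases, by Lemma \ref{lem:encroach}(a),
\begin{equation}\label{eq:chain2}
\frac{\beta}{\sqrt2}\,|e_{j-1}|<r(q_j)\le|e_j|,\qquad |q_{j-1}-q_j|\le(1+\sqrt2)\,r(q_j).
\end{equation}
The lengths $|e_j|$ thus increase, and they do so geometrically. This follows from \eqref{eq:chain2} if $\beta>\sqrt2$, and from Lemma \ref{lem:growth} below if $\beta=\sqrt2$. Hence
\begin{equation}\label{eq:near}
|z-q_j|\le(1+\sqrt2)\,(|e_1|+\dots+|e_j|)=O(|e_j|).
\end{equation}
So $|z-c|=O(r(c))$ whenever $e_j$ is loose at $c$, and the counting lemma gives the first bound.

The second bound follows as in Theorem \ref{thm:classes}. A midpoint inserted in phase $i$ also has radius above $\beta h_{i-1}/\sqrt2\ge h_{i-1}$, which is all that proof needs.
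\end{proof}

\begin{lemma}\label{lem:growth}
If the domain was preprocessed by Algorithm \ref{alg:pre}, then $|e_{j+5}|>\sqrt2\,|e_j|$ for $0\le j\le k-5$.
\end{lemma}
\begin{proof}
If one of $q_{j+1},\dots,q_{j+5}$ is a circumcenter, this follows from \eqref{eq:chain}. Suppose that all five are midpoints. By \eqref{eq:chain2}, their radii strictly increase, and for $j<a<b\le j+5$ we have
\[
|q_a-q_b|\le4(1+\sqrt2)\,r(q_b)<10\,r(q_b).
\]
The subsegment split by $q_b$ was protected, so the input segments containing $q_a$ and $q_b$ are equal or incident. Five distinct, pairwise incident segments would share a vertex and form an acute angle there. So for some $a<b$, the points $q_a$ and $q_b$ lie on the same input segment. Their radii are distinct, and each is the length of that segment divided by a power of two. Therefore $|e_{j+5}|\ge r(q_b)\ge2r(q_a)>2|e_j|$.
\end{proof}

The chain also shows that our preprocessing does not spoil the size of the mesh. Estimate \eqref{eq:near} holds for the chain of any pair $e=\{u,v\}$ of output vertices, and Lemma \ref{lem:pre} gives $\lfs(z)\le11|e_0|\le11|e|$. Hence $\lfs(u)=O(|u-v|)$, with $\lfs$ taken in the original input. This is the spacing estimate from which Ruppert \cite{Ruppert} derives size optimality.

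\section{Discussion}\label{sec:discussion}

We end with two examples, which explain the two conventions we had to fix. Neither is used in the proofs above.

\paragraph{The logarithm is needed.}
Let $P$ consist of two points at a small distance $s$. Let $\delta_t$ be the least distance between two vertices after $t$ iterations, ignoring this pair and its translates. Then $\delta_0\ge1-s$. Each Delaunay sphere carries at least three vertices, so its radius is at least $\delta_t/2$. Lemma \ref{lem:spacing} now gives $\delta_{t+1}\ge\delta_t/2$. The input pair is a Delaunay edge, so under Ruppert's rule it stays loose while $\delta_t>2\beta s$. Hence $\Omega(\log(1/s))$ iterations are needed, and Theorem \ref{thm:ruppert} is tight. Here $P$ has diameter $s$. So $L$ must be read as the diameter of the period cell, and not as that of $P$.

\paragraph{For $\beta=\sqrt2$, a strongly conforming domain is not enough.}
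For this $\beta$, a triangle is bad exactly when it has an angle below $\alpha=\arcsin(1/\sqrt8)\approx20.7^\circ$. Take a zigzag $v_0v_1\dots v_{n+1}$ with sides of length 2 and angles $135^\circ-\alpha$. Place it so that $v_0=(0,0)$, $v_1=(a,b)$ and $v_2=(2a,0)$, where $a\approx1.68$ and $b\approx1.08$. Close $v_0v_1v_2$ into a room with the vertices $(2a,-2)$, $u=(a,-2)$ and $(0,-2)$. Repeat this room at $v_2,\dots,v_n$ by the glide reflection of the zigzag, and make all sides of all rooms input segments. The resulting domain has no acute angle and is strongly conforming.

Suppose that some sides of the zigzag have been halved once. Every point of the domain is at distance less than 2 from a vertex. So the shortest edge of a bad triangle is shorter than $\sqrt2$, and must be one of these halves. Let $q$ and $q'$ be the midpoints of $v_0v_1$ and $v_1v_2$. The edge $v_0q$ subtends more than $21^\circ$ at $u$, and $qv_1$ subtends more than $32^\circ$ at $q'$. A Delaunay triangle has the largest opposite angle available on its side of an edge. By symmetry, then, a room has no bad triangle when neither or both of its zigzag sides are halved. When only $v_0v_1$ is halved, the one triangle in doubt is $qv_1v_2$. It is Delaunay and has circumradius exactly $\sqrt2$. Its circumcenter, about $(1.98,-0.30)$, lies on the diametral circle of $v_1v_2$ and outside all other diametral disks.

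Now perturb the zigzag, keeping the other sides vertical or horizontal. Make each side slightly longer than the one before. In each room, adjust the angle of the zigzag so that this circumradius lies strictly between $\sqrt2\,|q-v_1|$ and $\sqrt2\,|q'-v_1|$. The changes can be arbitrarily small, because the circumradius increases strictly with the obtuse angle. The triangle is now bad, and its circumcenter encroaches the next side only. If the midpoint of $v_0v_1$ is an input vertex, then iteration $k$ halves $v_kv_{k+1}$ and does nothing else. This takes $n$ iterations, although $L/s=O(n)$. Thus at $\beta=\sqrt2$ the preprocessing must do more than make the domain strongly feature conforming, as Algorithm \ref{alg:pre} does.

\medskip
Two questions from \cite{STU} are not addressed here. One is the analysis for three-dimensional domains with boundary. The other is whether Ruppert's and Shewchuk's algorithms can be run in $O(\log n)$ parallel time on inputs of size $n$.

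\end{document}
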